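\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\title{On the packing number of subcubic graphs\\ with and without $5$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goddard and Henning (2024) conjectured that, with finitely many exceptions,
a connected cubic graph $G$ on $n$ vertices has $n/7$ vertices at pairwise
distance at least three, that is, its packing number satisfies
$\rho(G)\ge n/7$. They proved that $\rho(G)\ge\frac{17}{132}n-O(1)$, improving
Favaron's bound $n/8$. We obtain two results on this problem. We prove that
$\rho(G)\ge n/7$ for every subcubic graph with no $5$-cycle, which is tight,
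and that $\rho(G)\ge\frac{2}{15}n$ for every connected subcubic graph other
than three graphs with at most ten vertices. The general case of the conjecture
remains open.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and a graph is \emph{subcubic} if its
maximum degree is at most~$3$. A \emph{packing} of a graph $G$ is a set of
vertices at pairwise distance at least three, and the \emph{packing number}
$\rho(G)$ is the largest size of a packing of $G$. Equivalently, $\rho(G)$ is
the independence number of the square $G^2$. Goddard and
Henning~\cite{GH} proposed the following bound.

\begin{conjecture}[Goddard and Henning, 2024]\label{conj}
With finitely many exceptions, every connected cubic graph $G$ on $n$ vertices
satisfies $\rho(G)\ge n/7$.
\end{conjecture}

It is known that the constant cannot be increased. Subdividing the three edges
at one vertex of $K_4$ gives a graph with seven vertices and diameter two, and
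substituting this graph for every vertex of a cubic graph gives a cubic graph
with $\rho\le n/7$.

Favaron~\cite{Favaron} proved that $\rho(G)\ge n/8$ for every connected cubic
graph other than the Petersen graph, and Cranston and Kim~\cite{CK} showed that
the square of such a graph is even $8$-choosable. Goddard and
Henning~\cite{GH} analyzed the greedy algorithm by linear programming and
obtained $\rho(G)>\frac{17}{132}(n-3)$. To our knowledge this is the best
general bound so far; see~\cite{HK} for a recent application. For planar graphs,
Conjecture~\ref{conj} follows from the $7$-colorability of their
squares~\cite{HJT,Thomassen}.

We verify Conjecture~\ref{conj}, with no exceptions, for subcubic graphs
without $5$-cycles (Theorem~\ref{thm:noC5}). This covers bipartite graphs and
graphs of girth at least six. For arbitrary connected subcubic graphs we do not
reach the conjectured constant $1/7\approx0.1429$. We raise the constant
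$17/132\approx0.1288$ to $2/15\approx0.1333$, with no additive term and only
three exceptional graphs (Theorem~\ref{thm:main}).

Fajtlowicz~\cite{Fajtlowicz} proved that a graph with $n$ vertices, maximum
degree $\Delta$ and clique number $\omega$ has an independent set of size at
least $2n/(\Delta+\omega+1)$. Local forms of this bound were studied
in~\cite{BRRS,KP}. The square of a large connected cubic graph may have
$\Delta=9$ and $\omega=8$, so the bound itself gives only $n/9$. We use
Fajtlowicz's counting argument with a rule for breaking ties
(Lemma~\ref{lem:count}), after which a clique of $G^2$ is an obstacle only if
all of its vertices have large degree in $G^2$. Near each such clique we then
find one or two vertices that can be put in the packing at a small cost, as in
a greedy algorithm.

Section~\ref{sec:clusters} contains the notation and the tools shared by the two
proofs. Graphs without $5$-cycles are treated in Section~\ref{sec:noC5} and
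arbitrary subcubic graphs in Section~\ref{sec:general}.
Section~\ref{sec:final} describes what is missing for Conjecture~\ref{conj}.

\section{Clusters}\label{sec:clusters}

Throughout this section $G$ is a subcubic graph. We write $N(v)$ and $N[v]$ for
the open and the closed neighborhood of a vertex $v$. Two vertices are
\emph{close} if their distance is at most two, and \emph{far} otherwise. The set
of vertices close to $v$, including $v$, is denoted by $B(v)$. Thus
$|B(v)|\le10$.

Our inductions keep $G$ fixed and shrink the set of vertices that the packing
may use. For $U\subseteq V(G)$, let $\rho(U)$ be the largest size of a packing
of $G$ contained in $U$, and put $B_U(v)=B(v)\cap U$ and $b_U(v)=|B_U(v)|$.
Distances are always measured in $G$. The following is immediate.

\begin{remark}\label{rem:remove}
If $I\subseteq U$ is a packing and $R=\bigcup_{v\in I}B_U(v)$, then
$\rho(U)\ge|I|+\rho(U\setminus R)$.
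\end{remark}

\begin{definition}
A \emph{cluster} is a nonempty set of pairwise close vertices, and a
\emph{$k$-cluster} is a cluster of size $k$. A \emph{port} of a cluster $P$ is a
vertex outside $P$ that has a neighbor in $P$. When $P$ is fixed, $\delta(v)$
denotes the number of neighbors outside $P$ of a vertex $v\in P$, and $j(q)$
denotes the number of neighbors in $P$ of a port $q$.
\end{definition}

The next lemma adapts the argument of Fajtlowicz~\cite{Fajtlowicz}.

\begin{lemma}\label{lem:count}
Let $U\subseteq V(G)$ and let $t$ be a positive integer. If every cluster
$P\subseteq U$ has a vertex $p$ with $b_U(p)+|P|\le t$, then
$t\,\rho(U)\ge2|U|$.
\end{lemma}

\begin{proof}
Among the largest packings contained in $U$, choose $S$ with
$\sum_{s\in S}b_U(s)$ minimum. For $s\in S$, let $P_s$ be the set of vertices of
$U$ that are close to $s$ and to no other vertex of $S$. Note that $s\in P_s$.
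If two vertices of $P_s$ were far, they could replace $s$ and enlarge $S$, so
$P_s$ is a cluster. Any single $p\in P_s$ can replace $s$, so
$b_U(s)\le b_U(p)$. Hence $b_U(s)+|P_s|\le t$.

Every vertex of $U$ is close to some vertex of $S$. Thus it lies either in two
of the sets $B_U(s)$, or in both $B_U(s)$ and $P_s$ for some $s$. Therefore
$2|U|\le\sum_{s\in S}\big(b_U(s)+|P_s|\big)\le t|S|$.
\end{proof}

We obtain the packings $I$ for Remark~\ref{rem:remove} mostly from the following
lemma.

\begin{lemma}\label{lem:port}
Let $q$ be a port of a cluster $P$, and let $p\in P$ be far from $q$. Then every
$v\in N(q)\cap P$ has a common neighbor with $p$, and this neighbor is not $q$.
Moreover,
\[
|B(q)\setminus B(p)|\ \le\ 1+3\big(3-j(q)\big)+e,
\]
where $e\le j(q)$ is the number of vertices of $N(q)\cap P$ with a neighbor
outside $B(p)\cup\{q\}$. In particular, $|B(q)\setminus B(p)|\le4$ if $j(q)=3$.
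\end{lemma}

\begin{proof}
Let $v\in N(q)\cap P$. Since $v$ is close to $p$ and $q$ is far from $p$, the
distance from $v$ to $p$ is exactly two. So they have a common neighbor $m$, and
$m\ne q$. Both $v$ and $m$ lie in $B(p)$. Hence $N[v]\setminus\{q\}$ has at most
one vertex outside $B(p)$, and has one only if $v$ is counted by $e$. Each of
the at most $3-j(q)$ neighbors $w\notin P$ of $q$ contributes the set
$N[w]\setminus\{q\}$, of size at most three. The only other vertex of $B(q)$ is
$q$.
\end{proof}

Now suppose that $G$ is cubic, and let $v$ be a vertex of a cluster $P$. Exactly
nine paths of length one or two start at $v$; we call them the \emph{short
paths} from $v$. The number of them that end outside $P$ is
\begin{equation}\label{eq:out}
\operatorname{out}(v)\ =\ \delta(v)+\sum_{w\in N(v)\cap P}\delta(w)
+\sum_{q\in N(v)\setminus P}\big(3-j(q)\big).
\end{equation}
Every vertex of $P\setminus\{v\}$ is the end of a short path from $v$, which
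gives the following.

\begin{remark}\label{rem:paths}
We have $\operatorname{out}(v)\le10-|P|$, with equality if and only if every
vertex of $P\setminus\{v\}$ is the end of exactly one short path from $v$.
\end{remark}

\section{Graphs without $5$-cycles}\label{sec:noC5}

Here we prove Conjecture~\ref{conj} for graphs that do not contain $C_5$ as a
subgraph. We first deal with clusters that contain an edge.

\begin{lemma}\label{lem:edge}
Let $G$ be a subcubic graph with no $5$-cycle. If a cluster $P$ contains two
adjacent vertices, then $|B(p)|+|P|\le14$ for some $p\in P$.
\end{lemma}

\begin{proof}
We may assume that $|P|\ge5$. Let $p,p'\in P$ be adjacent. A vertex
$r\in P\setminus(N[p]\cup N[p'])$ has a neighbor $m\in N(p)$ and a neighbor
$m'\in N(p')$. We have $m=m'$, for otherwise $rmpp'm'$ is a $5$-cycle. So every
vertex of $P$ lies in $N[p]\cup N[p']$ or is adjacent to a common neighbor of
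$p$ and $p'$. Whether $p$ and $p'$ have zero, one or two common neighbors, this
gives $|P|\le6$. It now suffices to show that $|B(p)|\le8$ or $|B(p')|\le8$.

This is clear if $pp'$ lies in a triangle. Otherwise
$P\subseteq N[p]\cup N[p']$, and by symmetry we may assume that $P$ contains two
neighbors $a,a'\ne p'$ of $p$ and a neighbor $c\ne p$ of $p'$. A common neighbor
$m$ of $a$ and $c$ would differ from $p$ and $p'$, and would give the $5$-cycle
$app'cm$. Hence $c$ is adjacent to $a$, and likewise to $a'$. So $c$ is adjacent
to all three neighbors of $p$, and $|B(p)|\le8$.
\end{proof}

\begin{theorem}\label{thm:noC5}
If $G$ is a subcubic graph on $n$ vertices with no $5$-cycle, then
$\rho(G)\ge n/7$.
\end{theorem}

\begin{proof}
Suppose not, and let $U\subseteq V(G)$ be a smallest set with
$7\rho(U)<|U|$. By Lemma~\ref{lem:count}, there is a cluster $P\subseteq U$ such
that $b_U(p)\ge15-|P|$ for every $p\in P$. Then $|P|\ge5$, and $P$ is an
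independent set by Lemma~\ref{lem:edge}.

Fix $v\in P$. Every other vertex of $P$ is adjacent to a neighbor of $v$, so
$|P|-1\le\sum_{q\in N(v)}(j(q)-1)$. Hence at least $|P|-4$ neighbors $q$ of $v$
have $j(q)=3$. At most $10-b_U(v)\le|P|-5$ vertices of $B(v)$ lie outside $U$,
so there is a port $q\in U$ with $j(q)=3$.

Take $p\in P\setminus N(q)$. Since $N(q)\subseteq P$ and $P$ is independent, $p$
is far from $q$. By Lemma~\ref{lem:port}, the set $R=B_U(p)\cup B_U(q)$ has at
most $14$ vertices. Remark~\ref{rem:remove} and the choice of $U$ give
$7\rho(U)\ge14+|U\setminus R|\ge|U|$, a contradiction.
\end{proof}

The Heawood graph attains equality in Theorem~\ref{thm:noC5}: it is bipartite,
and each of its two color classes is a $7$-cluster.

\section{Arbitrary subcubic graphs}\label{sec:general}

We turn to the bound $2n/15$. A general subcubic graph may contain $8$-clusters,
so the inequality $15\rho(U)\ge2|U|$ can fail for a subset $U$. We describe the
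$8$-clusters in Lemma~\ref{lem:eight}, and in Lemma~\ref{lem:main} we prove the
inequality with a correction term for them.

\begin{lemma}\label{lem:eight}
Let $G$ be a connected cubic graph with more than ten vertices, and let $P$ be
an $8$-cluster.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{e:a} $P$ has one or two ports. Each of them has exactly two
neighbors in $P$, and its third neighbor is not a port of $P$.
\item\label{e:b} There is $a\in P$ such that every vertex of $B(a)\setminus P$
is a port of $P$.
\item\label{e:c} Let $q$ be a port of $P$ and let $t$ be its neighbor outside
$P$. Then $B(q)\subseteq P\cup N[t]$, and there is $z\in P$ far from $q$ with
the following property. If $q$ is the only port, then $B(z)=P$. If there is a
second port $q'$, with neighbor $t'$ outside $P$, then $B(z)=P\cup\{q',t'\}$.
\item\label{e:d} No port of $P$ lies in an $8$-cluster or is a port of another
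$8$-cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark~\ref{rem:paths}, $\operatorname{out}(v)\le2$ for every $v\in P$. So,
by~\eqref{eq:out}, $\delta(v)\le2$ for every $v\in P$ and $j(q)\ge2$ for every
port $q$. Summing the first two terms of~\eqref{eq:out} over $P$, we get
\[
16\ \ge\ \sum_{v\in P}\delta(v)\big(4-\delta(v)\big)\ \ge\ 2\sum_{v\in P}\delta(v).
\]
If every port had three neighbors in $P$, there would be at most two ports, and
$G$, being connected, would have at most ten vertices. So there is a port with
exactly two neighbors in $P$.

Let $q$ be any such port, with neighbors $v,v'\in P$ and $t\notin P$.
By~\eqref{eq:out}, we have $\operatorname{out}(v)=2$ and $\delta(v)=1$, and the
two neighbors $a_1,a_2$ of $v$ in $P$ satisfy $\delta(a_i)=0$. The same holds
for $v'$ and its neighbors $c_1,c_2$ in $P$. By Remark~\ref{rem:paths}, $vqv'$
is the only short path from $v$ to $v'$, so $v,v',a_1,a_2,c_1,c_2$ are distinct.
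Let $z,z'$ be the other two vertices of $P$, and put
$A=\{a_1,a_2,c_1,c_2\}$. Again by Remark~\ref{rem:paths}, each of $z,z'$ has
exactly one neighbor in $\{a_1,a_2\}$ and exactly one in $\{c_1,c_2\}$.

\medskip\noindent{\bf Proof of (a).}
If $zz'$ is an edge, then $q$ is the only port. Otherwise the third neighbor of
$z$ is a port $q'\ne q$. Since $j(q')\ge2$ and $q'$ has no neighbor in
$A\cup\{v,v'\}$, its neighbors in $P$ are $z$ and $z'$, and there is no other
port. The vertices $q$ and $q'$ are not adjacent, as otherwise
$V(G)=P\cup\{q,q'\}$. This proves~\ref{e:a}. It also shows that the description
above applies with any port of $P$ in the role of $q$.

\medskip\noindent{\bf Proof of (b).}
Every $a\in A$ has this property, because $N(a)\subseteq P$.

\medskip\noindent{\bf Proof of (c).}
We have $B(q)=\{v,v'\}\cup A\cup N[t]$, and $N[t]\cap P=\emptyset$
by~\ref{e:a}. So $z$ is far from $q$. The two neighbors of $z$ in $A$ have no
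neighbor outside $P$, and the third neighbor of $z$ is $z'$ or $q'$. This gives
the stated form of $B(z)$.

\medskip\noindent{\bf Proof of (d).}
Suppose that $q$ lies in an $8$-cluster $P'$. Then $P'$ is contained in $B(q)$,
which is the disjoint union of $\{q,v,v'\}$, $A$ and $N[t]\setminus\{q\}$. These
sets have sizes $3$, $4$ and $3$, so $P'$ meets each of them. A vertex of
$N[t]\setminus\{q\}$ that is close to a vertex of $A$ is a port of $P$, and so
it is $q'$. Hence $P'=\{q,v,v',q'\}\cup A$. But
$B(v)=P\cup\{q,t\}$ does not contain $q'$, a contradiction.

By the description above, every $8$-cluster induces a connected subgraph. So an
$8$-cluster other than $P$ that met $P$ would contain a port of $P$. Hence
distinct $8$-clusters are disjoint, and by~\ref{e:a} they have no common port.
\end{proof}

We say that an $8$-cluster is \emph{stranded} in $U$ if it is contained in $U$
and none of its ports is in $U$. Let $\kappa(U)$ be the number of $8$-clusters
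stranded in $U$.

\begin{lemma}\label{lem:main}
Let $G$ be a connected cubic graph with more than ten vertices. Then
\[
15\,\rho(U)\ \ge\ 2|U|-\kappa(U)\qquad\text{for every }U\subseteq V(G).
\]
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be a smallest counterexample. Let $I\subseteq U$ be a
nonempty packing and $R=\bigcup_{v\in I}B_U(v)$. By Remark~\ref{rem:remove} and
the choice of $U$,
\begin{equation}\label{eq:irr}
2|R|+\kappa(U\setminus R)-\kappa(U)\ >\ 15|I|.
\end{equation}

\begin{claim}\label{cl:8}
$U$ contains no $8$-cluster.
\end{claim}

\begin{proof}
Suppose that $P\subseteq U$ is an $8$-cluster. We find $I$ that
violates~\eqref{eq:irr}. Call an $8$-cluster \emph{new} if it is stranded in
$U\setminus R$ but not in $U$. Every new cluster has a port in $R$, and by
Lemma~\ref{lem:eight}\ref{e:d} different clusters have different ports.

Suppose first that $P$ is stranded in $U$. Take $I=\{a\}$, with $a$ as in
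Lemma~\ref{lem:eight}\ref{e:b}. Then $R=P$. This set contains no port of an
$8$-cluster, so no cluster is new and $\kappa(U\setminus R)\le\kappa(U)-1$. The
left side of~\eqref{eq:irr} is at most $15$, a contradiction.

So $P$ has a port $q\in U$. We use the notation of
Lemma~\ref{lem:eight}\ref{e:c}, ignoring $q'$ and $t'$ if $q$ is the only port,
and take $I=\{q,z\}$. Then
\[
P\ \subseteq\ R\ \subseteq\ P\cup N[t]\cup\{q',t'\}.
\]
By Lemma~\ref{lem:eight}\ref{e:d}, every new cluster has a port in the set
$(N[t]\setminus\{q\})\cup\{t'\}$, which has at most four vertices. If $q$ is the
only port of $P$ in $U$, then $|R|\le13$, and the left side of~\eqref{eq:irr} is
at most $26+4=30$, a contradiction.

Hence $P$ has two ports and both are in $U$. Now $|R|\le14$, so it suffices to
show that at most two clusters are new. This is clear if neither $t$ nor $t'$ is
a port of an $8$-cluster. Otherwise, exchanging the roles of $q$ and $q'$ if
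necessary, we may assume that $t$ is a port of an $8$-cluster $P'$. Since $q$
lies in no $8$-cluster, the other two neighbors of $t$ lie in $P'$, and so they
are not ports of $8$-clusters. They also lie in $B(q)$, so $P'$ is not contained
in $U\setminus R$ and is not new. Thus every new cluster has $t'$ as a port, and
at most one cluster is new.
\end{proof}

By Claim~\ref{cl:8}, $\kappa$ vanishes on all subsets of $U$. So~\eqref{eq:irr}
gives $|B_U(p)\cup B_U(q)|\ge16$ whenever $p,q\in U$ are far, and hence
\begin{equation}\label{eq:six}
|B_U(q)\setminus B(p)|\ \ge\ 6\qquad\text{for all far }p,q\in U.
\end{equation}

\begin{claim}\label{cl:7}
Every $7$-cluster contained in $U$ has a vertex $p$ with $b_U(p)\le8$.
\end{claim}

\begin{proof}
Suppose that $P\subseteq U$ is a $7$-cluster with $b_U(p)\ge9$ for every
$p\in P$. Then every vertex of $P$ is close to at least two vertices of
$U\setminus P$. Also, $\operatorname{out}(v)\le3$ for every $v\in P$.

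Let $Q$ be the set of ports of $P$ that lie in $U$, and let $q\in Q$. By
Claim~\ref{cl:8}, $q$ is far from some $p\in P$. Lemma~\ref{lem:port}
and~\eqref{eq:six} exclude $j(q)=3$. Suppose that $j(q)=2$. Then
$B(q)\setminus B(p)$ consists of exactly six vertices, all of them in $U$, and
$e=2$ in Lemma~\ref{lem:port}. So a neighbor $v\in P$ of $q$ has a second
neighbor $q_1\in Q$. As $j(q_1)\le2$, equation~\eqref{eq:out} gives
$\operatorname{out}(v)\ge4$, a contradiction. Hence $j(q)=1$ for every $q\in Q$.

Let $D$ be the set of vertices of $P$ with a neighbor in $Q$, and let
$Z=\{z\in P\colon\delta(z)=0\}$. By~\eqref{eq:out}, every $v\in D$ has
$\operatorname{out}(v)=3$ and $\delta(v)=1$, and its two neighbors in $P$ lie in
$Z$. By Remark~\ref{rem:paths}, these two neighbors are not adjacent and have no
common neighbor other than $v$. On the other hand, every $z\in Z$ has at least
two neighbors in $D$, because $B_U(z)\setminus P$ has at least two vertices and
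each of them is adjacent to a neighbor of $z$. Counting the edges between $Z$
and $D$, we get $|Z|\le|D|$.

We next check that $Z\ne\emptyset$. Otherwise, for $v\in P$, each of the three
edges at $v$ begins a short path that ends at a port. Since
$\operatorname{out}(v)\le3$, every vertex of $B(v)\setminus P$ is then a port.
So $Q\ne\emptyset$, whence $D\ne\emptyset$ and $Z\neq\emptyset$, a
contradiction.

Different vertices of $D$ are adjacent to different pairs of vertices of $Z$, so
$0<|Z|\le|D|\le\binom{|Z|}{2}$. Together with $|Z|+|D|\le7$, this gives
$|Z|=|D|=3$. Every two vertices of $Z$ then have a common neighbor in $D$, so
$Z$ is independent, and each vertex of $Z$ has exactly two neighbors in $D$.
Hence all three vertices of $Z$ are adjacent to the remaining vertex $y$ of $P$.
But then $\delta(y)=0$, although $y\notin Z$.
\end{proof}

\begin{claim}\label{cl:6}
Every $6$-cluster contained in $U$ has a vertex $p$ with $b_U(p)\le9$.
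\end{claim}

\begin{proof}
Suppose that $P\subseteq U$ is a $6$-cluster with $b_U(v)=10$ for every
$v\in P$. Then, for every $v\in P$, we have $B(v)\subseteq U$, no triangle or
$4$-cycle contains $v$, and $\operatorname{out}(v)=4$. In particular, all ports
of $P$ lie in $U$.

Call a port \emph{full} if it is close to every vertex of $P$. At most one port
is full. Indeed, two full ports $q,q'$ are not close, by Claim~\ref{cl:8}. They
are not far either, because $|B(q)\setminus B(q')|\le10-|P|=4$ would
contradict~\eqref{eq:six}.

Suppose that a port $q$ has $j(q)=3$. By Lemma~\ref{lem:port}
and~\eqref{eq:six}, $q$ is full. Since all neighbors of $q$ are in $P$, no
triangle or $4$-cycle contains $q$, and $B(q)\subseteq U$. So $b_U(q)=10$, and
the cluster $P\cup\{q\}$ contradicts Claim~\ref{cl:7}. Hence $j(q)\le2$ for
every port $q$. By~\eqref{eq:out}, $4=\operatorname{out}(v)\ge2\delta(v)$, so
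$\delta(v)\le2$ for every $v\in P$.

\begin{description}
\item[Case] $\delta(v)\le1$ for every $v\in P$.

A vertex with $\delta(v)=0$ would have $\operatorname{out}(v)\le3$. So
$\delta(v)=1$ for every $v\in P$, and then~\eqref{eq:out} gives $j(q)=2$ for
every port $q$. Thus there are three ports, and one of them, say $q$, is far
from some $p\in P$. Each vertex of $N(q)\cap P$ has its other two neighbors in
$P\subseteq B(p)$. So $e=0$ in Lemma~\ref{lem:port} and
$|B(q)\setminus B(p)|\le4$, contradicting~\eqref{eq:six}.

\item[Case] $\delta(v)=2$ for some $v\in P$.

By~\eqref{eq:out}, the neighbor $c$ of $v$ in $P$ has $\delta(c)=0$, and the
other two neighbors $q_1,q_2$ of $v$ have $j(q_i)=2$. Let $w_i$ be the second
neighbor of $q_i$ in $P$, and let $N(c)=\{v,u,u'\}$. The short paths from $v$
have distinct ends, so $P=\{v,c,u,u',w_1,w_2\}$.

We may assume that $q_1$ is not full, so it is far from some $p\in P$.
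By~\eqref{eq:six}, $e=2$ in Lemma~\ref{lem:port}. That is, each of $v$ and $w_1$
has a neighbor outside $B(p)\cup\{q_1\}$. For $v$ this neighbor must be $q_2$.
So $p$ is far from both $q_1$ and $q_2$, and we may assume that $p=u$.

The vertex $w_1$ has two neighbors outside $B(u)$, and they are not in $P$. By
Lemma~\ref{lem:port}, its third neighbor $m$ is adjacent to $u$. Since
$\delta(w_1)\le2$, we have $m\in P$ and $\delta(w_1)=2$. Applying~\eqref{eq:out}
to $w_1$ gives $\delta(m)=0$. The same argument applied to $q_2$ and $p$ gives
$\delta(w_2)=2$. So $m\notin\{v,w_1,w_2\}$. Also $m\ne u$, and $m\ne c$ because
$w_1\notin N(c)$. Hence $m=u'$, and $cuu'$ is a triangle, a
contradiction.\qedhere
\end{description}
\end{proof}

By Claims~\ref{cl:8}, \ref{cl:7} and~\ref{cl:6}, and since $b_U(p)\le10$ for
every $p$, every cluster $P\subseteq U$ has a vertex $p$ with
$b_U(p)+|P|\le15$. Lemma~\ref{lem:count} gives $15\rho(U)\ge2|U|$, contradicting
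the choice of $U$.
\end{proof}

Call a graph \emph{exceptional} if it is cubic, has diameter two, and has eight
or ten vertices. It is well known that there are three such graphs, namely the
Petersen graph and two graphs on eight vertices (they are drawn in~\cite{HK}).
Each has packing number one.

\begin{theorem}\label{thm:main}
If $H$ is a connected subcubic graph on $n$ vertices that is not exceptional,
then $\rho(H)\ge\frac{2}{15}\,n$.
\end{theorem}

\begin{proof}
The statement is trivial for $n\le7$, so let $n\ge8$. If $H$ is cubic and
$n\le10$, then $H$ has diameter at least three, and $\rho(H)\ge2$. If $H$ is
cubic and $n>10$, put $G=H$.

If $H$ is not cubic, take two copies of it and join each vertex of degree less
than three to its copy. Repeat this step with the resulting graph until a cubic
graph $G$ is obtained. Then $G$ is connected, has at least $16$ vertices and
contains $H$, and every vertex of $G$ outside $H$ has at most one neighbor
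in~$H$.

In both cases put $U=V(H)$. By Lemma~\ref{lem:eight}\ref{e:a}, an $8$-cluster of
$G$ contained in $U$ has a port with two neighbors in $U$, and such a port
belongs to $U$. So $\kappa(U)=0$. By Lemma~\ref{lem:main}, $U$ contains a
packing of $G$ of size at least $2n/15$, and this is also a packing of $H$.
\end{proof}

Favaron's bound arose in the study of the \emph{signed domination number}
$\gamma_s(G)$. This is the minimum of $\sum_v f(v)$ over all functions
$f\colon V(G)\to\{-1,1\}$ with a positive sum on every closed neighborhood. In a
cubic graph, $f$ has this property exactly when $f^{-1}(-1)$ is a packing, so
$\gamma_s(G)=n-2\rho(G)$. Thus we obtain the following improvement of the bound
$\gamma_s(G)\le\frac34 n$ in~\cite{Favaron}.

\begin{corollary}
If $G$ is a connected cubic graph on $n$ vertices that is not exceptional, then
$\gamma_s(G)\le\frac{11}{15}\,n$. If $G$ has no $5$-cycle, then
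$\gamma_s(G)\le\frac57\,n$.
\end{corollary}

\section{Concluding remarks}\label{sec:final}

Theorem~\ref{thm:noC5} settles Conjecture~\ref{conj} for graphs without
$5$-cycles, and Theorem~\ref{thm:main} leaves the general constant between
$2/15$ and $1/7$. To reach $1/7$ by means of Lemma~\ref{lem:count}, one would
have to deal, among other things, with the clusters $P$ for which
$\min_{p\in P}b_U(p)+|P|=15$. The simplest is a $5$-cycle around which the graph
looks like a tree. Lemma~\ref{lem:port} gives no useful pair there, since each
port has a single neighbor on the cycle. The proof of Lemma~\ref{lem:count} only
uses exchanges that remove one vertex from the packing, and exchanges that
remove two vertices and insert three seem the natural next step.

\begin{thebibliography}{9}

\bibitem{BRRS}
C.~Brause, B.~Randerath, D.~Rautenbach, and I.~Schiermeyer.
A lower bound on the independence number of a graph in terms of degrees and
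local clique sizes.
\emph{Discrete Appl. Math.}, 209:59--67, 2016.

\bibitem{CK}
D.~W. Cranston and S.-J. Kim.
List-coloring the square of a subcubic graph.
\emph{J. Graph Theory}, 57:65--87, 2008.

\bibitem{Fajtlowicz}
S.~Fajtlowicz.
On the size of independent sets in graphs.
\emph{Congr. Numer.}, 21:269--274, 1978.

\bibitem{Favaron}
O.~Favaron.
Signed domination in regular graphs.
\emph{Discrete Math.}, 158:287--293, 1996.

\bibitem{GH}
W.~Goddard and M.~A. Henning.
The packing number of cubic graphs.
\emph{Discrete Optim.}, 53:100850, 2024.

\bibitem{HJT}
S.~G. Hartke, S.~Jahanbekam, and B.~Thomas.
The chromatic number of the square of subcubic planar graphs.
arXiv:1604.06504, 2016.

\bibitem{HK}
J.~Huh and J.~Kim.
New lower bounds on domination--packing ratios in connected subcubic and cubic
graphs.
arXiv:2608.15525, 2026.

\bibitem{KP}
T.~Kelly and L.~Postle.
Fractional coloring with local demands and applications to degree-sequence
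bounds on the independence number.
\emph{J. Combin. Theory Ser. B}, 169, 2024.

\bibitem{Thomassen}
C.~Thomassen.
The square of a planar cubic graph is $7$-colorable.
\emph{J. Combin. Theory Ser. B}, 128:192--218, 2018.

\end{thebibliography}
\end{document}
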